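\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\f}{\mathbf f}
\newcommand{\h}{\mathbf h}
\newcommand{\y}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Compactness of multilinear fractional commutators]{Compactness of the commutators of multilinear fractional integrals for unrelated exponents and $A_\infty$ weights}
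\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the symbols for which the commutator of a multilinear fractional integral is bounded, or compact, from a product of weighted $L^{p_i}$ spaces, $1<p_i<\infty$, into a weighted $L^q$ space, $0<q<\infty$. The target weight and the dual weights need only lie in $A_\infty$. No relation is assumed among the exponents or among the weights.
\end{abstract}

\maketitle

\section{Introduction}

This article has two goals. The first is to show that, for $A_\infty$ weights, the commutator $[b,I_\alpha]_1$ of an $m$-linear fractional integral is bounded or compact exactly when the operator given by the absolute value of its kernel is. The second is to deduce explicit necessary and sufficient conditions on $b$ for all $1<p_1,\dots,p_m<\infty$ and $0<q<\infty$ (see Section 2 for the notation).

We begin with some background. Coifman, Rochberg and Weiss \cite{CRW} and Uchiyama \cite{U} linked the boundedness and compactness of commutators of singular integrals to $BMO$ and $CMO$, and Chanillo \cite{Ch} treated boundedness for fractional integrals. For bilinear fractional integrals with $1/p=1/p_1+1/p_2$ and $1/q=1/p-\alpha/n$, B\'enyi et al.\ \cite{BDMT} proved that symbols in $CMO$ give compact commutators. Our starting point is the theorem of Chaffee and Torres \cite{CT}. For $p>1$, they proved the converse on unweighted spaces, and they obtained compactness for weights with $w_i^{p_iq/p}\in A_p$. Iterated commutators were considered in \cite{WZC}. The sufficiency of $CMO$ has since been extended by extrapolation to multiple weights and to variable exponents \cite{COY,HL,KL}.

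In the linear two-weight setting of Bloom \cite{B}, both weights satisfy Muckenhoupt conditions matched to the exponents. There, compactness for singular integrals was characterized by Lacey and Li \cite{LL} for $p=q$ and by Hyt\"onen, Oikari and Sinko \cite{HOS} for $p<q$. The case $q<p$ was settled very recently by H\"anninen and Oikari \cite{HO}, following \cite{H,HLS}. Wen \cite{W} treated Riesz potentials, and \cite{CLLV} gives a sparse approach that also applies to multilinear operators. For multilinear singular integrals, Bloom type bounds are due to Kunwar and Ou \cite{KO} and Li \cite{L}, and unweighted off-diagonal bounds to Oikari \cite{O}.

Theorem \ref{main} dispenses with both the scaling relation and the joint Muckenhoupt conditions. The answer is a vanishing oscillation condition when $p<q$, involves a testing condition when $p=q$, and is a potential condition when $q<p$. In the last case boundedness implies compactness. To our knowledge the theorem is new even for $m=1$. As a special case, Corollary \ref{bloom} gives a Bloom type characterization for multiple weights that does not require the Bloom weight to be in $A_\infty$. It contains the theorem of \cite{CT}, and it shows that compactness for any single weight in $\mathbf A_{\mathbf P,q}$ is equivalent to $b\in CMO$. The $A_\infty$ hypothesis of Theorem \ref{main} cannot be dropped (Remark \ref{sharp}). We do not treat $\alpha=0$ or endpoint exponents.

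The main new step is Lemma \ref{key}. Its proof uses the median method of Lerner, Ombrosi and Rivera-R\'ios \cite{LOR2} and random signs as in Hyt\"onen \cite{H}. The upper bounds follow the sparse approach of \cite{LOR1,AMR}, together with the idea from \cite{L} of working with the $A_\infty$ property of the dual weights.

\section{Definitions and preliminaries}

Cubes in $\R^n$ have sides parallel to the axes. We write $\ell(Q)$ for the side length, $\av{g}_Q$ for the average of $g$, $\D(Q)$ for the dyadic subcubes of $Q$ (including $Q$), and $u(E)=\int_Eu$. The $\ell^t$ quasi-norm of a sequence is $\|\cdot\|_t$. For a function $\Phi$ of cubes we consider the conditions
\begin{align}
\Phi(Q)&\to0\quad\text{uniformly as }\ell(Q)\to0,\label{V1}\\
\Phi(Q)&\to0\quad\text{uniformly as }\dist(0,Q)\to\infty,\label{V2}\\
\Phi(Q)&\to0\quad\text{uniformly as }\ell(Q)\to\infty.\label{V3}
\end{align}
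By \cite{U}, $b$ lies in $CMO$, the closure of $C_c^\infty$ in $BMO$, if and only if $\av{|b-\av b_Q|}_Q$ is bounded and satisfies \eqref{V1}--\eqref{V3}.

Fix $m\ge1$, $0<\alpha<mn$ and a complex valued $b\in L^1_{\rm loc}(\R^n)$, which we may assume is not constant. Let $I_\alpha$ be the $m$-linear operator with kernel $K(x,\y)=(\sum_{i=1}^m|x-y_i|^2)^{(\alpha-mn)/2}$, and put
\begin{align*}
T\f(x)=[b,I_\alpha]_1\f(x)&=\int(b(y_1)-b(x))K(x,\y)\prod_{i=1}^mf_i(y_i)\,d\y,\\
T^+\f(x)&=\int|b(y_1)-b(x)|K(x,\y)\prod_{i=1}^mf_i(y_i)\,d\y.
\end{align*}
The commutators in the other entries are obtained by relabeling. Our standing hypothesis is
\begin{equation}\label{hyp}
1<p_i<\infty,\qquad 0<q<\infty,\qquad \sigma_i:=w_i^{-p_i'}\in A_\infty\quad(1\le i\le m),\qquad \sigma_0:=\omega\in A_\infty.
\end{equation}
All operators act from $X_1\times\dots\times X_m$ to $L^q(\omega)$, where $X_i=L^{p_i}(w_i^{p_i})$. Note that $\|f\|_{X_i}=\|f/\sigma_i\|_{L^{p_i}(\sigma_i)}$. For a function $g$, $\|g\|$ means $\|g\|_{L^q(\omega)}$. Let $\cB$ be the product of the unit balls of the $X_i$. An operator is \emph{compact} if it maps $\cB$ to a precompact set. A priori we use only bounded, compactly supported $f_i\in X_i$. If $\|T^+\|<\infty$, both integrals converge absolutely a.e.\ for all $f_i\in X_i$ and give the continuous extensions.

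Implicit constants depend only on $n,m,\alpha$, the exponents and the $A_\infty$ constants in \eqref{hyp}. A weight $u$ is \emph{admissible} if $[u]_{A_t}\lesssim1$ for some $t\lesssim1$. We use the following standard facts about such weights. They are doubling, $\av u_Q\approx\exp\av{\log u}_Q$, and
$$(|E|/|Q|)^C\lesssim u(E)/u(Q)\lesssim(|E|/|Q|)^c\qquad(E\subset Q).$$
The truncations $\min(u,L)$ are admissible uniformly in $L$.

Let $M_\sigma$ be the maximal operator with respect to an admissible $\sigma$. By the Coifman--Rochberg theorem \cite{CR}, which holds for doubling measures, $(M_\sigma g)^\theta\in A_1(\sigma)$ uniformly in $g$ when $0<\theta<1$. Since $UV^{-\gamma}\in A_{1+\gamma}(\sigma)$ for $U,V\in A_1(\sigma)$, it follows that for fixed $0<\theta<1$ and $\gamma\ge0$,
\begin{equation}\label{CR}
(M_\sigma g)^\theta(M_\sigma h)^{-\gamma}\sigma\quad\text{is admissible},
\end{equation}
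provided the maximal functions are positive and finite a.e. In particular, each nonzero $f_i\in X_i$ has the admissible \emph{majorant}
$$u_i=\sigma_i\big(M_{\sigma_i}|f_i/\sigma_i|^{\eta_i}\big)^{1/\eta_i},\qquad \eta_i=(1+p_i)/2,$$
which satisfies $|f_i|\le u_i$ and $\|u_i\|_{X_i}\lesssim\|f_i\|_{X_i}$. Given weights $u_1,\dots,u_m$, we write
$$\kappa_Q=\ell(Q)^{\alpha-mn}\prod_{i=2}^mu_i(Q),\qquad \tau_Q=\kappa_Qu_1(Q),\qquad \tau_Q^*=\kappa_Q\inf_c\int_Q|b-c|u_1.$$

A \emph{lattice} is a family $\D=\bigcup_{k\ge0}\D(Q^k)$, where $Q^k$ is a dyadic child of $Q^{k+1}$ and every compact set lies in some $Q^k$. By the three lattice theorem \cite{LN}, $\{3Q:Q\in\D\}$ is a union of $3^n$ lattices $\D'$. Summing a geometric series gives
\begin{equation}\label{kernel}
K(x,\y)\approx\sum_{\D'}\sum_{Q\in\D'}\ell(Q)^{\alpha-mn}\chi_Q(x)\prod_{i=1}^m\chi_Q(y_i).
\end{equation}

\begin{lemma}\label{key}
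Let $u_0,\dots,u_m$ be admissible and let $Q_0$ be a cube. Then
$$J:=\int_{Q_0}T^+(u_1\chi_{Q_0},\dots,u_m\chi_{Q_0})\,u_0\ \lesssim\ Z:=\sup_\h\int_{Q_0}|T\h|\,u_0,$$
where the supremum is over bounded functions with $|h_i|\le u_i\chi_{Q_0}$.
\end{lemma}

\begin{proof}
Using real $h_i$ and splitting $b$, we may assume that $b$ is real. By truncation and monotone convergence we may assume that all $u_i$ are bounded. Then $J<\infty$. Put
\begin{align*}
k(x,y)&=\int_{Q_0^{m-1}}K(x,y,y_2,\dots,y_m)\prod_{i\ge2}u_i(y_i)\,dy_2\cdots dy_m,\\
\Lambda(g,h)&=\int_{Q_0}\int_{Q_0}(b(x)-b(y))k(x,y)g(x)h(y)u_0(x)u_1(y)\,dy\,dx.
\end{align*}
We have $|\Lambda(g,h)|\le Z\|g\|_{L^\infty}\|h\|_{L^\infty}$, so averaging over random signs gives
\begin{equation}\label{signs}
\sum_i|\Lambda(g_i,h_i)|\le Z\Big\|\sum_i|g_i|\Big\|_{L^\infty}\Big\|\sum_i|h_i|\Big\|_{L^\infty}.
\end{equation}
Differentiating $\log K$ shows that
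\begin{equation}\label{smooth}
|k(x,y)-k(x',y)|\lesssim\frac{|x-x'|}{|x-y|}\,k(x,y)\qquad\text{if }|x-x'|\le\tfrac12|x-y|,
\end{equation}
and likewise in the second variable.

Take a lattice $\D\ni Q_0$. For each $\D'$, let $\cT$ be the tree of nonempty sets $Q=Q'\cap Q_0$ with $Q'\in\D'$ and $\ell(Q')\le3\ell(Q_0)$. We label and order these boxes by the cubes $Q'$, and set $\ell(Q)=\ell(Q')$. The root is $Q_0$. The sides of $Q$ lie between $\ell(Q)/3$ and $\ell(Q)$, so the $A_\infty$ properties hold on these boxes. For points of $Q_0$, \eqref{kernel} holds with the trees in place of the lattices. Hence
$$k(x,y)\approx\sum_\cT\sum_{Q\in\cT}\kappa_Q\chi_Q(x)\chi_Q(y).$$

Let $o_j(E)=\inf_c\int_E|b-c|u_j$ for $j=0,1$. If $c_j$ attains $o_j(Q)$, then $|b-c_j|\lesssim o_j(Q)/u_j(Q)$ on more than half of $Q$ in Lebesgue measure. Thus $|c_0-c_1|\lesssim\sum_jo_j(Q)/u_j(Q)$, and
$$J\lesssim\sum_\cT\sum_{Q\in\cT}\kappa_Q\big(u_1(Q)o_0(Q)+u_0(Q)o_1(Q)\big).$$
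We will show that for each tree and every large integer $d$,
\begin{equation}\label{claim}
\sum_{Q\in\cT}\tau_Qo_0(Q)\le C_dZ+C2^{-d}J,
\end{equation}
with $C$ independent of $d$. Interchanging $(x,u_0)$ and $(y,u_1)$ gives the same bound for the other sum. Since $J<\infty$, the lemma then follows by fixing $d$ large.

Put $F(Q)=\sum_{P\supseteq Q}\tau_P$ and $F(x)=\sum_{Q\ni x}\tau_Q$. These are bounded because the $u_i$ are. There is a constant $2\le\Gamma\lesssim1$ such that
\begin{enumerate}[(a)]
\item $F(Q)\le\Gamma F(\widehat Q)$, where $\widehat Q$ is the parent of $Q$;
\item $F(Q)\le\Gamma F(y)$ if $y\in Q_0$ and $\dist(y,Q)\le\ell(Q)$;
\item $\{y\in Q:F(y)\le\Gamma F(Q)\}$ carries at least half of $u_0(Q)$ and of $u_1(Q)$.
\end{enumerate}
Indeed, by doubling, nearby boxes of comparable size have comparable $\tau$. This gives (a) and (b). Property (c) follows from Chebyshev's inequality and $A_\infty$, because H\"older's inequality in each generation yields
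$$\int_Q(F(y)-F(Q))^{1/m}dy\lesssim\sum_{R\subseteq Q}\ell(R)^{\alpha/m}\prod_{i=1}^mu_i(R)^{1/m}\lesssim\tau_Q^{1/m}|Q|.$$

For $l\ge0$ let $\lambda_l=\Gamma^l\tau_{Q_0}$, and let $\cP_l$ consist of the maximal $P\in\cT$ with $F(P)\ge\lambda_l$. It is empty for large $l$. By (a), $\lambda_l\le F(P)<\lambda_{l+1}$ for $P\in\cP_l$. For such $P$ put
$$E_P=\{x\in P:F(x)<\lambda_{l+3}\},$$
and let $O_l=\sum_{P\in\cP_l}o_0(E_P)$. Each point lies in at most three of the sets $E_P$. We first show that
\begin{equation}\label{levels}
\sum_{Q\in\cT}\tau_Qo_0(Q)\lesssim\sum_l\lambda_lO_l.
\end{equation}
Let $c(P)$ attain $o_0(E_P)$, and let $D_l=\sum_{P\in\cP_l}\int_P|b-c(P)|u_0$. The boxes with $\lambda_l\le F(Q)<\lambda_{l+1}$ lie in members of $\cP_l$, and the sum of $\tau_Q\chi_Q$ over them is at most $\lambda_{l+1}$. So the left side of \eqref{levels} is at most $\sum_l\lambda_{l+1}D_l$. If $P\in\cP_l$, then $P\setminus E_P$ is covered by the $P'\in\cP_{l+1}$ contained in $P$. By (c), $E_P\cap E_{P'}$ carries half of $u_0(P')$, and so
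$$|c(P)-c(P')|\,u_0(P')\le2\int_{E_P\cap P'}|b-c(P)|u_0+2o_0(E_{P'}).$$
It follows that $D_l\le3O_l+2O_{l+1}+D_{l+1}$. Hence $D_l\le5\sum_{i\ge l}O_i$, which proves \eqref{levels}.

Next, let $E\subset Q\in\cT$ satisfy $u_1(E)\ge u_1(Q)/2$. Let $c$ be a median of $b$ on $E$ with respect to $u_1$, and put $E^\pm=\{x\in E:\pm(b(x)-c)\ge0\}$. Since $k\gtrsim\kappa_Q$ on $Q\times Q$,
\begin{equation}\label{median}
\tau_Qo_0(E)\lesssim|\Lambda(\chi_{E^+},\chi_{E^-})|+|\Lambda(\chi_{E^-},\chi_{E^+})|.
\end{equation}
Taking $E=Q=Q_0$ and using $O_l\le o_0(Q_0)$, we bound the terms $l\le4$ of \eqref{levels} by $CZ$.

For $l\ge5$, call $P\in\cP_l$ \emph{slow} if its $d$-th ancestor $P^{(d)}$ exists and $F(P^{(d)})\ge F(P)/2$. If $P$ is not slow, then at least half of $F(P)$ comes from $P$ and its first $d-1$ ancestors, so $\lambda_l\le C_d\tau_P$. By (c), \eqref{median} with $E=E_P$, and \eqref{signs}, these boxes contribute at most $C_dZ$ to \eqref{levels}.

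Finally let $P\in\cP_l$ be slow, fix $x_P\in P$, and put
$$H_l=\{y\in Q_0:\lambda_{l-5}\le F(y)<\lambda_{l-2}\}.$$
If $\dist(y,P)\le2^d\ell(P)$, then (b) gives $F(y)\ge F(P^{(d)})/\Gamma\ge\lambda_{l-2}$. Therefore $\dist(H_l,P)\ge2^d\ell(P)$. By (c), $u_1(Q\cap H_l)\ge u_1(Q)/2$ for the ancestors $Q$ of $P$ with $\lambda_{l-5}\le F(Q)<\lambda_{l-3}$. These include a member of $\cP_{l-4}$, so their $\tau_Q$ add up to at least $\lambda_{l-4}-\lambda_{l-5}$. Consequently
$$\gamma_P:=\int_{H_l}k(x_P,y)u_1(y)\,dy\gtrsim\lambda_l,$$
with a constant independent of $d$. Now $\int_{H_l}(b(x)-b(y))k(x_P,y)u_1(y)\,dy=\gamma_P(b(x)-c)$ for some constant $c$. By \eqref{smooth},
\begin{align*}
\lambda_lo_0(E_P)\lesssim{}&\int_{E_P}\Big|\int_{H_l}(b(x)-b(y))k(x,y)u_1(y)\,dy\Big|u_0(x)\,dx\\
&+2^{-d}\int_{E_P}\int_{Q_0}|b(x)-b(y)|k(x,y)u_1(y)u_0(x)\,dy\,dx.
\end{align*}
The first terms, summed over the slow $P\in\cP_l$, give $\Lambda(g_l,\chi_{H_l})$ for some $|g_l|\le\sum_{P\in\cP_l}\chi_{E_P}$. The sets $H_l$ also have overlap at most three. By \eqref{signs}, the slow boxes contribute at most $C(Z+2^{-d}J)$, and \eqref{claim} follows.
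\end{proof}

We also need a stopping time construction of a familiar kind; compare \cite{LN,LOR1}. A family $\cS\subset\D(Q_0)$ is \emph{sparse} if its members contain pairwise disjoint subsets of at least half their measure. For admissible $\sigma$, $0<t<\infty$ and $\lambda_R\ge0$,
\begin{equation}\label{sparse}
\Big\|\sum_{R\in\cS}\lambda_R\chi_R\Big\|_{L^t(\sigma)}^t\lesssim\sum_{R\in\cS}\lambda_R^t\sigma(R)\lesssim\Big\|\sup_{R\in\cS}\lambda_R\chi_R\Big\|_{L^t(\sigma)}^t.
\end{equation}
This holds because the disjoint subsets carry a fixed fraction of $\sigma(R)$; for $t>1$ the first inequality also uses duality and $M_\sigma$.

Put $r_0=q$ and $r_i=p_i'$ for $i\ge1$. Fix $0<\delta<\min(1,q)$ so small that $\sigma_j\in A_{r_j/\delta}$ for $j=0,1$ and all majorants lie uniformly in $A_{1/\delta}$. Let
$$\beta_Q=\inf_c\av{|b-c|^\delta}_Q^{1/\delta},\qquad B_Q=\sup_{R\in\D(Q)}\beta_R\chi_R,$$
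and let $c_Q$ attain the infimum.

\begin{lemma}\label{stop}
Let $u_1,\dots,u_m$ be weights with $bu_1\in L^1(Q_0)$. There is a sparse $\cS\subset\D(Q_0)$ containing $Q_0$ with the following properties. If $Q\in\D(Q_0)$ and $P$ is the smallest member of $\cS$ containing $Q$, then
\begin{equation}\label{corona}
\tau_Q\lesssim\Big(\frac{\ell(Q)}{\ell(P)}\Big)^\alpha\tau_P,\qquad \tau^*_Q\lesssim\Big(\frac{\ell(Q)}{\ell(P)}\Big)^\alpha\tau^*_P,\qquad|c_Q-c_P|\lesssim\beta_P.
\end{equation}
For $P\in\cS$,
\begin{equation}\label{lerner}
|b-c_P|\chi_P\lesssim\sum_{R\in\cS,\,R\subseteq P}\beta_R\chi_R\quad\text{a.e.}
\end{equation}
Moreover, if $t>\delta$ and $\sigma\in A_{t/\delta}$, then for every cube $Q$,
\begin{equation}\label{FS}
\int_Q|b-c_Q|^t\sigma\approx\inf_c\int_Q|b-c|^t\sigma\approx\int B_Q^t\,\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Starting from $P=Q_0$, select the maximal $R\in\D(P)$ for which
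$$\frac{\tau_R}{\ell(R)^{\alpha}}>6^m\frac{\tau_P}{\ell(P)^{\alpha}},\quad\text{or}\quad\frac{\tau_R^*}{\ell(R)^{\alpha}}>6^m\frac{\tau_P^*}{\ell(P)^{\alpha}},\quad\text{or}\quad\av{|b-c_P|^\delta}_R>6\beta_P^\delta,$$
and iterate. The first two quotients have the form $\prod_{i=1}^m(\phi_i(R)/|R|)$ with $\phi_i$ superadditive. By H\"older's inequality, each of these two conditions selects total measure at most $|P|/6$. So does the third, and hence $\cS$ is sparse.

If $Q$ is as in \eqref{corona}, or is a cube selected from $P$, then $|c_Q-c_P|^\delta\le2\av{|b-c_P|^\delta}_Q\lesssim\beta_P^\delta$. Also $|b-c_P|\lesssim\beta_P$ a.e.\ in $P$ outside the selected cubes. This gives \eqref{corona} and, by telescoping, \eqref{lerner}.

Taking $u_i=1$ and $Q_0=Q$, we get $\int_Q|b-c_Q|^t\sigma\lesssim\int B_Q^t\sigma$ from \eqref{lerner} and \eqref{sparse}. Since $B_Q^\delta\le M(|b-c|^\delta\chi_Q)$ for every $c$, Muckenhoupt's theorem completes the proof of \eqref{FS}.
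\end{proof}

We now define the quantities in the characterization. Put
$$\frac1p=\sum_{i=1}^m\frac1{p_i},\qquad\frac1{p_*}=\sum_{i=2}^m\frac1{p_i},\qquad\frac1{e_0}=\Big(1-\frac1p\Big)_+,\qquad\frac1{e_1}=\Big(\frac1q-\frac1{p_*}\Big)_+,$$
so that for any sequence $g$,
\begin{equation}\label{mult}
\|g\|_{e_0}=\sup_{\|z\|_p\le1}\|gz\|_1,\qquad\|g\|_{e_1}=\sup_{\|z^*\|_{p_*}\le1}\|gz^*\|_q.
\end{equation}
For $j=0,1$ define
\begin{gather*}
\mu_j(E)=\inf_{c\in\C}\int_E|b-c|^{r_j}\sigma_j,\qquad a_j(Q)=\ell(Q)^{\alpha-mn}\prod_{0\le i\le m,\ i\ne j}\sigma_i(Q)^{1/r_i},\\
\Theta_j(Q)=\mu_j(Q)^{1/r_j}\big\|\big(a_j(2^kQ)\big)_{k\ge0}\big\|_{e_j}.
\end{gather*}
Only $\Theta_0$ and $\Theta_1$ are needed to state the result when $p<q$. In general we also use $N_0$ and $N_1$. Dropping the index $j$ from $N,a,\mu,r,e$, we set, for $p\le q$,
$$N(Q)=\begin{cases}a(Q)\mu(Q)^{1/r},&e=\infty,\\ \mu(Q)^{-1/r'}\big\|\big(a(R)\mu(R)\big)_{R\in\D(Q)}\big\|_e,&e<\infty.\end{cases}$$
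In the second case $1<r'\le e$, and $r'<e$ if $p<q$. For $q<p$ we put $1/s=1/q-1/p$ and
$$N(Q)^s=\sum_{R\in\D(Q)}\mu(R)\,\Delta(W^s)(R),\qquad W(R)=\big\|\big(a(P)\mu(P)^{1/r-1/s}\big)_{P\in\D(Q),\,P\supseteq R}\big\|_e.$$
Here $\Delta\xi(R)=\xi(R)-\xi(\widehat R)$, with $\Delta\xi=\xi$ at the top cube. Cubes with $\mu=0$ are omitted from all sums. We set $N(Q)=\Theta(Q)=\mu(Q)$ if $\mu(Q)$ is $0$ or $\infty$.

These are constants of Hardy inequalities on trees. The next lemma is of a known type \cite{ARS,COV}; we prove it because we need exponents below one. Fix $j$, assume $\mu=\mu_j$ is finite on cubes, and let $\cT$ consist of the first finitely many generations of $\D(Q_0)$. Since $\mu$ is superadditive, there is a measure $d\mu$ on the finite set $\cT$ that gives mass $\mu(Q)$ to $\{R:R\subseteq Q\}$. It satisfies
\begin{equation}\label{parts}
\int\xi\,d\mu=\sum_{R\in\cT}\mu(R)\Delta\xi(R).
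\end{equation}
Call $\xi$ \emph{increasing} if $\Delta\xi\ge0$. In the lemma, $a\ge0$ is arbitrary, the sums defining $N(Q)$ are restricted to $\cT$, and $N=\max_{Q\in\cT}N(Q)$.

\begin{lemma}\label{tree}
{\rm (a)} For $j=0$, put $Hz(R)=\sum_{P\supseteq R}a(P)z(P)$. The best constant in
$\|Hz\|_{L^q(d\mu)}\le C_0\|z\|_p$ satisfies $N(Q_0)\lesssim C_0\lesssim N$.

{\rm (b)} For $j=1$, the best constant in $\|(a(R)\mu(R)\xi(R))_R\|_e\le C_1\|\xi\|_{L^{r'}(d\mu)}$, for increasing $\xi$, satisfies $N(Q_0)\lesssim C_1\lesssim N$. Moreover, if $\rho\ge0$ and $\sum_{P\subseteq R}\rho(P)\lesssim\mu(R)$ for all $R$, then
\begin{equation}\label{carleson}
\Big\|\Big(a(R)\sum_{P\subseteq R}\rho(P)^{1/r}z(P)\Big)_R\Big\|_e\lesssim N\|z\|_{r'}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $z\ge0$. We will use that $\Delta(W^\gamma)\approx W^{\gamma-1}\Delta W$ for each $\gamma>0$.

(b) Let $p\le q$. The choice $\xi=1$ gives the lower bound. If $e=\infty$, the upper bound follows from $\xi(R)\mu(R)^{1/r'}\le\|\xi\|_{L^{r'}(d\mu)}$. If $e<\infty$, summing over the maximal cubes of $\{\xi>\lambda\}$ gives
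$$\sum_{\xi(R)>\lambda}(a(R)\mu(R))^e\le N^e\Big(\int_{\{\xi>\lambda\}}d\mu\Big)^{e/r'}.$$
Integrate against $e\lambda^{e-1}d\lambda$ and use the Lorentz embedding $L^{r'}\subset L^{r',e}$.

Let $q<p$. Then $1/e=1/r'+1/s$ and $(a\mu)^e=\mu\,\Delta(W^e)$. By \eqref{parts},
$$\|a\mu\xi\|_e^e\le\int W^e\xi^e\,d\mu\le N(Q_0)^e\|\xi\|_{L^{r'}(d\mu)}^e.$$
For $\xi=W^{s/r'}$, both $\|a\mu\xi\|_e^e$ and $\int\xi^{r'}d\mu$ are comparable to $N(Q_0)^s$. This gives the lower bound.

For \eqref{carleson}, put $g=\rho^{-1/r'}z$ where $\rho>0$, and $\xi(R)=\max_{Q\supseteq R}\mu(Q)^{-1}\sum_{P\subseteq Q}\rho(P)g(P)$. The map $g\mapsto\xi$ is of weak type $(1,1)$ and of type $(\infty,\infty)$ from the measure with masses $\rho$ to $d\mu$. Hence $\|\xi\|_{L^{r'}(d\mu)}\lesssim\|z\|_{r'}$. The left side of \eqref{carleson} is at most $\|a\mu\xi\|_e$, so \eqref{carleson} follows.

(a) If $1<p\le q$, the proof of \eqref{carleson} applies with $r=q$, $e=p'$ and $\rho$ the masses of $d\mu$. The upper bound is its dual. The lower bound follows from $\sum a\mu z=\int Hz\,d\mu\le C_0\mu(Q_0)^{1/q'}\|z\|_p$.

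If $p\le\min(1,q)$, the triangle inequality in $L^{q/p}$ gives $\|Hz\|_{L^q(d\mu)}^p\le\sum a^pz^p\mu^{p/q}$. For the lower bound take $z$ supported at $Q_0$.

Let $q<p$. Then $Hz\le WV^{1/p}$, where $V(R)=\sum_{P\supseteq R}z(P)^p/\mu(P)$ and $\int V\,d\mu\le\|z\|_p^p$. H\"older's inequality gives $C_0\le N(Q_0)$. Conversely, if $p>1$, take $z=(\mu\,\Delta(W^s))^{1/p}$. Then
$$az=(\Delta(W^{p'}))^{1/p'}(\Delta(W^s))^{1/p}\approx\Delta(W^{s/q}).$$
If $p\le1$, define $z$ in the same way after rounding $W$ down to a power of $2$. Where the rounded function jumps we have $a\mu^{1/p}=W$, and so $az\approx W^{s/q}$ there. In both cases $Hz\gtrsim W^{s/q}$ and $\|z\|_p^p\le N(Q_0)^s$. Thus $N(Q_0)^{s/q}\lesssim C_0N(Q_0)^{s/p}$.
\end{proof}

Finally we compare $N_j$ with $\Theta_j$. Let $p\le q$ and $e<\infty$, let $\cC\subset\D(Q)$ be a finite chain of nested cubes, and let $\gamma>e/r$. Group the cubes of $\cC$ according to $2^i<\mu(P)\le2^{i+1}$, and use $\Theta$ at the smallest cube of each group. By doubling,
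\begin{equation}\label{chain}
\sum_{P\in\cC}a(P)^e\mu(P)^\gamma\lesssim\mu(Q)^{\gamma-e/r}\sup_{P\in\cC}\Theta(P)^e.
\end{equation}
If $p<q$, we may take $\gamma=e-1$ and $\cC=\{P:R\subseteq P\subseteq Q\}$, and integrate in $R$ against $d\mu$. This gives
\begin{equation}\label{NTheta}
N_j(Q)\lesssim\sup_{R\in\D(Q)}\Theta_j(R)\qquad(p<q),
\end{equation}
which also holds trivially when $e_j=\infty$.

\section{Main result}

For measurable sets we write $E_k\to\emptyset$ if $|E_k\cap Q|\to0$ for every cube $Q$.

\begin{theorem}\label{main}
Let $m\ge1$ and $0<\alpha<mn$, and assume \eqref{hyp}. Then
$$T=[b,I_\alpha]_1:L^{p_1}(w_1^{p_1})\times\dots\times L^{p_m}(w_m^{p_m})\to L^q(\omega)$$
satisfies
$$\|T\|\approx\|T^+\|\approx\sup_Q\big(N_0(Q)+N_1(Q)\big),$$
and these are comparable to $\sup_Q(\Theta_0(Q)+\Theta_1(Q))$ if $p<q$. Moreover, the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
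\item The symbol satisfies the condition below that corresponds to the exponents.
\begin{itemize}
\item For $p<q$: $\Theta_0$ and $\Theta_1$ are bounded and satisfy \eqref{V1}--\eqref{V3}, except that \eqref{V3} is not required of $\Theta_0$ when $b\in\C+L^q(\omega)$.
\item For $p=q$: the preceding condition holds, and $N_0$ and $N_1$ are bounded and satisfy \eqref{V1} and \eqref{V2}.
\item For $q<p$: $N_0$ and $N_1$ are bounded.
\end{itemize}
\item $T$ is compact.
\item $T^+$ is compact.
\item $T^+$ is bounded, and $\|\chi_{E_k}T^+\|\to0$ whenever $E_k\to\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: $\|T^+\|\approx\|T\|$, and {\rm (ii)} implies {\rm (iv)}.} Clearly $\|T\|\le\|T^+\|$. Suppose that $T$ is bounded. Let $\f\in\cB$ be bounded, with nonzero components supported in a cube $Q_0$. Let $u_i$ be the majorant of $f_i$ truncated at height $\|f_i\|_{L^\infty}$, and put
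$$G=\chi_{Q_0}T^+(u_1\chi_{Q_0},\dots,u_m\chi_{Q_0})\ge\chi_{Q_0}|T^+\f|.$$

We first check that $\|G\|<\infty$. Take $h_i=u_i\chi_{Q_0}$ for $i\ge2$. If $h_1=u_1\chi_{Q_0\cap\{|b|\le L\}}$ with $L$ large, then $I_\alpha\h$ has a positive lower bound on $Q_0$, and $I_\alpha(bh_1,h_2,\dots,h_m)$ is bounded. Since $T\h\in L^q(\omega)$, we get $b\chi_{Q_0}\in L^q(\omega)$. In particular $\mu_0$ is finite on cubes. If instead $h_1=\overline{\operatorname{sgn}b}\,u_1\chi_{Q_0}$, then $G\le|T\h|+C|b|\chi_{Q_0}$ for some finite $C$. Hence $\|G\|<\infty$.

Fix $\max(0,q-1)<\eps<\eta<q$ and write $\widetilde g=(M_\omega|g|^\eta)^{1/\eta}$, so that $\|\widetilde g\|\lesssim\|g\|$. Let $g=G\chi_E$ be nonzero. By \eqref{CR}, the weight
$$u_0=\widetilde g^{\,\eps}\,\widetilde G^{\,q-1-\eps}\,\omega$$
is admissible. H\"older's inequality with exponent $(1+\eps)/q$ for the measure $\widetilde G^q\omega$ gives
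$$\|g\|^{1+\eps}\le\|\widetilde G\|^{1+\eps-q}\int g^{1+\eps}\widetilde G^{\,q-1-\eps}\omega\lesssim\|G\|^{1+\eps-q}\int Gu_0.$$
Apply Lemma \ref{key}. Its test functions satisfy $\|h_i\|_{X_i}\lesssim1$, and $|T\h|\le G\le\widetilde G$ on $Q_0$. Since $q-1-\eps<0$, we obtain
\begin{equation}\label{master}
\|g\|^{1+\eps}\lesssim\|G\|^{1+\eps-q}\sup_{\h\in\cB}\int|T\h|^{q-\eps}\,\widetilde g^{\,\eps}\,\omega.
\end{equation}
For $E=\R^n$ this yields $\|G\|^q\lesssim\|T\|^{q-\eps}\|G\|^\eps$. Thus $\|G\|\lesssim\|T\|$, and so $\|T^+\|\lesssim\|T\|$.

Now let $T$ be compact and $E_k\to\emptyset$. Let $G_k$ be any functions constructed as above, and put $g_k=G_k\chi_{E_k}$. Given a cube $Q$, let $Q'\supset3Q$ be a concentric cube. By H\"older's inequality, $\int_{Q'}g_k^\eta\omega\to0$, and $M_\omega(g_k^\eta\chi_{\R^n\setminus Q'})\lesssim\|T\|^\eta\omega(Q')^{-\eta/q}$ on $Q$. As $M_\omega$ is of weak type $(1,1)$ and $\omega(\R^n)=\infty$, it follows that $\widetilde g_k\to0$ locally in measure. The bounded sequence $\widetilde g_k^{\,\eps}$ therefore tends weakly to zero in $L^{q/\eps}(\omega)$. The set $\{|T\h|^{q-\eps}:\h\in\cB\}$ is precompact in the dual space, so \eqref{master} gives $\|g_k\|\to0$. This proves (iv).

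\smallskip
\emph{Step 2: {\rm (ii)}, {\rm (iii)} and {\rm (iv)} are equivalent.} Dominated convergence and total boundedness show that (iii) implies (iv). By Vitali's convergence theorem, it remains to show that if $T^+$ is bounded, then $T\cB$ and $T^+\cB$ are precompact for local convergence in measure. Constants in this step may depend on $b$ and the weights.

As $b$ is not constant, there are bounded sets $Y_1,Y_2$ of positive measure whose images under $b$ are bounded and at positive distance. For $\f\in\cB$, Chebyshev's inequality provides $x_j\in Y_j$ with $T^+(|f_1|,\dots,|f_m|)(x_j)\le C$. Since $1+|b(y)|\le C\sum_j|b(y)-b(x_j)|$, we get
\begin{equation}\label{tail}
\sup_{\f\in\cB}\int(1+|b(y_1)|)(1+|\y|)^{\alpha-mn}\prod_i|f_i(y_i)|\,d\y<\infty.
\end{equation}
By duality this also shows that $b\in L^{r_1}_{\rm loc}(\sigma_1)$, so $\mu_1$ is finite on cubes.

Replace $K$ by $\min(K,t^{\alpha-mn})$, where $0<t<1$. The resulting version of $T\f(x)$ or $T^+\f(x)$ has the form $\Psi_\f(x,b(x))$. By \eqref{tail}, the functions $\Psi_\f$ are uniformly bounded and uniformly Lipschitz on compact subsets of $\R^n\times\C$, so the Arzel\`a--Ascoli theorem applies. The error is at most
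$$(1+|b(x)|)\prod_i(\varphi_t*g_i)(x),\qquad\varphi_t(x)=|x|^{\alpha/m-n}\chi_{\{|x|<t\}},$$
where $g_1=(1+|b|)|f_1|$ and $g_i=|f_i|$ for $i\ge2$. By \eqref{tail}, the product of convolutions has $L^{1/m}(Q)$ quasi-norm at most $C_Qt^\alpha$. Hence the error tends to zero locally in measure, uniformly on $\cB$, as required.

We also note that \emph{boundedness implies {\rm (iv)} when $q<p$}, a phenomenon that goes back to And\^o \cite{A} for linear integral operators. If (iv) fails, then passing to a subsequence and shrinking the sets gives disjoint $E_k$ and nonnegative $\f^k\in\cB$ with $\|\chi_{E_k}T^+\f^k\|\ge c>0$. Testing on $f_i=\max_{k\le L}f_i^k$ gives $cL^{1/q}\le\|T^+\|L^{1/p}$ for all $L$, which is impossible.

\smallskip
\emph{Step 3: upper bounds.} Suppose that $\mu_0$ and $\mu_1$ are finite on cubes. Let $\bu$ consist of the majorants of some $\f\in\cB$. For a cube $Q_0$ put
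$$G_{Q_0}(x)=\sum_{Q\in\D(Q_0)}\chi_Q(x)\,\kappa_Q\int_Q|b(x)-b(y)|u_1(y)\,dy.$$
Then $G_{Q_0}\lesssim\chi_{Q_0}T^+\bu$. Conversely, by \eqref{kernel}, $T^+\bu$ is dominated by a sum of $3^n$ increasing limits of such functions. Let $\cS$ be given by Lemma \ref{stop}. For a family $\cA$ of cubes set
$$U_0^\cA=\sum_{P\in\cS\cap\cA}\tau_P(|b-c_P|+\beta_P)\chi_P,\qquad U_1^\cA=\sum_{P\in\cS\cap\cA}\tau_P^*\chi_P.$$
Adding and subtracting $c_Q$, and using \eqref{FS} for $u_1$ and then \eqref{corona}, we find that $G_{Q_0}\lesssim U_0^\cS+U_1^\cS$. Let $N_j^\cA$ denote $\sup_{Q\in\D(Q_0)}N_j(Q)$ computed with $a_j\chi_\cA$ in place of $a_j$. We claim that
\begin{equation}\label{upper}
\|U_j^\cA\|\lesssim N_j^\cA\qquad(j=0,1).
\end{equation}

For $R\in\cS$ put $z_i(R)=u_i(R)\sigma_i(R)^{-1/r_i}$ and $\rho_j(R)=\beta_R^{r_j}\sigma_j(R)$, and let these vanish off $\cS$. By \eqref{sparse} and the boundedness of $M_{\sigma_i}$, we have $\|z_i\|_{p_i}\lesssim1$. So $z=z_1\cdots z_m$ and $z^*=z_2\cdots z_m$ satisfy $\|z\|_p,\|z^*\|_{p_*}\lesssim1$. By \eqref{sparse} and \eqref{FS}, $\sum_{R\subseteq Q}\rho_j(R)\lesssim\mu_j(Q)$ for all $Q\in\D(Q_0)$.

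Since $\tau_P=a_0(P)z(P)$ on $\cS$, \eqref{lerner} and \eqref{sparse} give
$$\|U_0^\cA\|^q\lesssim\sum_R\rho_0(R)\Big(\sum_{P\in\cA,\,P\supseteq R}a_0(P)z(P)\Big)^q.$$
The inner sum is increasing. On any finite tree, summation by parts as in \eqref{parts} therefore lets us replace $\rho_0$ by $d\mu_0$, and Lemma \ref{tree}(a) applies. Similarly, \eqref{lerner} and \eqref{sparse} give
$$\|U_1^\cA\|^q\lesssim\sum_{R\in\cS\cap\cA}\Big(z^*(R)a_1(R)\sum_{P\subseteq R}\rho_1(P)^{1/r_1}z_1(P)\Big)^q,$$
and we use \eqref{mult} and \eqref{carleson}. This proves \eqref{upper}. In particular $\|T^+\|\lesssim\sup(N_0+N_1)$. If $p<q$, \eqref{NTheta} then gives $\|T^+\|\lesssim\sup(\Theta_0+\Theta_1)$.

\smallskip
\emph{Step 4: lower bounds.} Let $T^+$ be bounded. By Steps 1 and 2, $\mu_0$ and $\mu_1$ are finite on cubes. Given a nonzero, finitely supported $z\ge0$ on cubes with $\|z\|_p\le1$, the functions
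$$f_i=\sigma_i\sup_Qz(Q)^{p/p_i}\sigma_i(Q)^{-1/p_i}\chi_Q$$
lie in the unit balls of the $X_i$, and
\begin{equation}\label{test0}
\ell(Q)^{\alpha-mn}\prod_{i\ge1}\int_Qf_i\ge a_0(Q)z(Q).
\end{equation}
If $\|z^*\|_{p_*}\le1$, the same formula with $z^*$ and $p_*$ gives $f_2,\dots,f_m$ in the unit balls with
\begin{equation}\label{test1}
\ell(Q)^{\alpha-mn}\omega(Q)^{1/q}\prod_{i\ge2}\int_Qf_i\ge a_1(Q)z^*(Q).
\end{equation}
We first prove that
\begin{equation}\label{lower}
N_j(Q_0)\lesssim\|\chi_{Q_0}T^+\|\qquad(j=0,1).
\end{equation}
Fix a finite tree $\cT\subset\D(Q_0)$. In each case below, $\bu$ consists of the majorants of the chosen functions, and $\cS$ is given by Lemma \ref{stop}.

For $j=0$ use \eqref{test0}, and let $F(R)=\sum_{P\in\cS,\,P\supseteq R}\tau_P$. Then $Hz\lesssim F$ by \eqref{corona}. The function $\Delta(F^q)$ vanishes off $\cS$. For $P\in\cS$, \eqref{lerner} and \eqref{sparse} give $\mu_0(P)\lesssim\sum_{R\in\cS,\,R\subseteq P}\beta_R^q\omega(R)$. Hence, by \eqref{parts},
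$$\int(Hz)^q\,d\mu_0\lesssim\sum_{R\in\cS}\beta_R^qF(R)^q\omega(R).$$
On $R$, the triangle inequality gives $G_{Q_0}\ge F(R)|b-c|$ for some constant $c$. So $\beta_RF(R)\le\av{G_{Q_0}^\delta}_R^{1/\delta}$. By \eqref{sparse} and $\omega\in A_{q/\delta}$, the last sum is at most $C\|G_{Q_0}\|^q\lesssim\|\chi_{Q_0}T^+\|^q$. Now apply Lemma \ref{tree}(a).

For $j=1$ use \eqref{test1}. Let $\xi$ be increasing with $\int\xi^{p_1}d\mu_1=1$, and take $f_1=\sigma_1\sup_{Q\in\cT}\xi(Q)B_Q^{r_1-1}$. Since $B_Q\le B_P$ for $Q\subseteq P$, \eqref{FS} gives
$$\|f_1\|_{X_1}^{p_1}\le\sum_P\Delta(\xi^{p_1})(P)\int B_P^{r_1}\sigma_1\lesssim1,$$
and also
\begin{equation}\label{osc}
\inf_c\int_Q|b-c|u_1\approx\int B_Qu_1\gtrsim\xi(Q)\mu_1(Q)\qquad(Q\in\cT).
\end{equation}
Using \eqref{corona}, \eqref{sparse} and $\tau_P^*\chi_P\le G_{Q_0}$, we obtain
$$\|z^*a_1\mu_1\xi\|_q^q\lesssim\sum_{Q\in\cT}(\tau_Q^*)^q\omega(Q)\lesssim\sum_{P\in\cS}(\tau_P^*)^q\omega(P)\lesssim\|G_{Q_0}\|^q.$$
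Now apply \eqref{mult} and Lemma \ref{tree}(b). Letting $\cT$ increase proves \eqref{lower}.

We turn to $\Theta_j$. Use \eqref{test0} with $z$ supported on the cubes $2^kQ$. On $Q$ we then have $T^+\f\gtrsim|b-c|\sum_ka_0(2^kQ)z(2^kQ)$ for some constant $c$. By \eqref{mult},
\begin{equation}\label{L0}
\mu_0(E)^{1/q}\big\|(a_0(2^kQ))_{k\ge0}\big\|_{e_0}\lesssim\|\chi_ET^+\|\qquad(E\subset Q).
\end{equation}

Next let $Y_k\subset2^{k+1}Q\setminus2^kQ$ be a corner cube of side $2^{k-1}\ell(Q)$ that is farthest from the origin. These cubes are disjoint and $\omega(Y_k)\approx\omega(2^kQ)$. If $x_Q$ is the center of $Q$, then
\begin{equation}\label{far}
|x|\ge\max(|x_Q|,2^{k-1}\ell(Q))\qquad(x\in Y_k).
\end{equation}
If $\mu_1(Q)>0$, then \eqref{osc} with $Q_0=Q$ and constant $\xi$ provides $u_1$ with $\|u_1\|_{X_1}\lesssim1$ and $\inf_c\int_Q|b-c|u_1\gtrsim\mu_1(Q)^{1/r_1}$. With $f_2,\dots,f_m$ as in \eqref{test1},
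$$\|\chi_{Y_k}T^+(u_1,f_2,\dots,f_m)\|\gtrsim\mu_1(Q)^{1/r_1}a_1(2^kQ)z^*(2^kQ).$$
Hence, for every set $I$ of indices,
\begin{equation}\label{L1}
\mu_1(Q)^{1/r_1}\big\|(a_1(2^kQ))_{k\in I}\big\|_{e_1}\lesssim\big\|\chi_{\bigcup_{k\in I}Y_k}T^+\big\|.
\end{equation}
In particular $\Theta_j\lesssim\|T^+\|$. All the norm equivalences are now proved, and so is the theorem for $q<p$. From here on $p\le q$.

\smallskip
\emph{Step 5: {\rm (iv)} implies {\rm (i)}.} By \eqref{lower} and \eqref{L0}, the functions $N_0$, $N_1$ and $\Theta_0$ satisfy \eqref{V1} and \eqref{V2}. By \eqref{L1} and \eqref{far}, $\Theta_1$ satisfies \eqref{V2} and \eqref{V3}.

To prove \eqref{V1} for $\Theta_1$, we may thus assume that $Q$ stays in a bounded set. The indices with $2^k\ell(Q)\notin[1/L,L]$ contribute arbitrarily little when $L$ is large, by \eqref{L1} and (iv). The remaining ones contribute at most $C_L\mu_1(Q)^{1/r_1}$, which tends to zero with $\ell(Q)$.

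Finally suppose that $b\notin\C+L^q(\omega)$, and let $Q_L=[-L,L]^n$. Then $\mu_0(Q_L)\to\infty$, since otherwise the minimizing constants are bounded and Fatou's lemma gives a contradiction. For $L\ge2t$, comparing the minimizing constants on $Q_{2t}\setminus Q_t$ gives $\mu_0(Q_L)\lesssim\mu_0(Q_L\setminus Q_t)+\mu_0(Q_{2t})$. By \eqref{L0},
$$\Theta_0(Q_L)\lesssim\|\chi_{\R^n\setminus Q_t}T^+\|+\|T^+\|\Big(\frac{\mu_0(Q_{2t})}{\mu_0(Q_L)}\Big)^{1/q}.$$
Letting $L\to\infty$ and then $t\to\infty$ shows that $\Theta_0(Q_L)\to0$. A large cube with $\dist(0,Q)\ge\ell(Q)$ is covered by \eqref{V2}. Any other cube satisfies $\Theta_0(Q)\lesssim\Theta_0(Q_{2\ell(Q)})$ by doubling. So $\Theta_0$ satisfies \eqref{V3}.

\smallskip
\emph{Step 6: {\rm (i)} implies {\rm (iv)}.} The $N_j$ are bounded and satisfy \eqref{V1} and \eqref{V2}; for $p<q$ this follows from \eqref{NTheta}. Thus $T^+$ is bounded. Fix $\eps>0$ and one of the lattices in \eqref{kernel}, say $\bigcup_l\D(Q^l)$. For large $k$, split it into three families:
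$$\cA=\{Q:\ell(Q)\le2^{-k}\text{ or }Q\cap Q^k=\emptyset\},\qquad\cC=\{Q^l:l>k\},$$
and a finite remainder $\mathcal F$. We use Step 3 with $Q_0$ in this lattice. All bounds below are uniform in $Q_0$ and $\f\in\cB$.

The cubes of $\cA$ are small or far from the origin, so $N_j\le\eps$ on $\cA$ for large $k$. It follows that $N_j^\cA\le\eps$. When $e_j<\infty$, this is seen by summing over the maximal cubes of $\cA$ in a given cube, using $e_j\ge r_j'$ and the superadditivity of $\mu_j$.

We have $N_j^\cC\lesssim\sup_\cC\Theta_j$. This is trivial if $e_j=\infty$, and otherwise it is \eqref{chain} with $\gamma=e_j$. So $N_j^\cC\lesssim\eps$ for large $k$ whenever $\Theta_j$ satisfies \eqref{V3}. The only other case is $j=0$ with $b-c\in L^q(\omega)$. There $(|b-c_P|+\beta_P)^\delta\chi_P\lesssim M(|b-c|^\delta)$, and \eqref{mult} gives
$$U_0^\cC\lesssim\big\|(a_0(Q^l))_{l>k}\big\|_{e_0}\big(M|b-c|^\delta\big)^{1/\delta}.$$
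The sequence norm is finite, because $\Theta_0(Q^k)<\infty$ and $\mu_0(Q^k)>0$ for large $k$. So the right side is a fixed function in $L^q(\omega)$.

By H\"older's inequality, $U_0^{\mathcal F}$ and $U_1^{\mathcal F}$ are also dominated by a fixed function in $L^q(\omega)$. Together with \eqref{upper}, this gives $g\in L^q(\omega)$ such that $\|\chi_EG_{Q_0}\|\lesssim\eps+\|\chi_Eg\|$ for all $E$. Letting $Q_0$ increase and summing over the $3^n$ lattices proves (iv).
\end{proof}

We now specialize to $1/q=1/p-\alpha/n>0$. The class $\mathbf A_{\mathbf P,q}$ consists of the $(w_1,\dots,w_m)$ with
$$\sup_Q\av{(w_1\cdots w_m)^q}_Q^{1/q}\prod_i\av{w_i^{-p_i'}}_Q^{1/p_i'}<\infty.$$
Moen \cite{M} showed that $(w_1\cdots w_m)^q$ and the $w_i^{-p_i'}$ then belong to $A_\infty$.

\begin{corollary}\label{bloom}
Let $1<p_i<\infty$ and $1/q=1/p-\alpha/n>0$. Suppose that $(w_1,\dots,w_m)$ and $(v,w_2,\dots,w_m)$ are in $\mathbf A_{\mathbf P,q}$. Put $\omega=(vw_2\cdots w_m)^q$, $\nu=w_1/v$ and $\nu_Q=\exp\av{\log\nu}_Q$. Then $T$ is bounded if and only if $\beta_Q/\nu_Q$ is bounded, and compact if and only if this quotient also satisfies \eqref{V1}--\eqref{V3}. If $\nu\in A_\infty$, the quotient may be replaced by $\nu(Q)^{-1}\int_Q|b-\av b_Q|$.

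In particular, for any fixed $(w_1,\dots,w_m)\in\mathbf A_{\mathbf P,q}$ and $\omega=(w_1\cdots w_m)^q$, the commutator is compact if and only if $b\in CMO$.
\end{corollary}

\begin{proof}
Suppose that $t>\delta$, $\sigma\in A_{t/\delta}$ and $\rho:=\nu^t\sigma\in A_\infty$, and put $\Phi(Q)^t=\rho(Q)^{-1}\inf_c\int_Q|b-c|^t\sigma$. Since $\rho(R)\approx\nu_R^t\sigma(R)$, Lemma \ref{stop} and \eqref{sparse} give
$$\Big(\frac{\beta_Q}{\nu_Q}\Big)^t\lesssim\Phi(Q)^t\lesssim\frac1{\rho(Q)}\int_Q\sup_{R\in\D(Q)}\Big(\frac{\beta_R}{\nu_R}\Big)^t\chi_R\,\rho.$$
So boundedness, \eqref{V1} and \eqref{V2} pass between $\beta_Q/\nu_Q$ and $\Phi$, and \eqref{V3} passes from $\Phi$ to $\beta_Q/\nu_Q$. Conversely, let $\beta_Q/\nu_Q$ be bounded and satisfy all three conditions. The cubes on which it exceeds $\eps$ lie in one bounded set $Y$. Then $\Phi(Q)^t\lesssim\eps^t+C\rho(Y\cap Q)/\rho(Q)$, and $\rho\in A_\infty$ gives \eqref{V3} for $\Phi$.

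The weights $\nu^{r_0}\sigma_0=(w_1\cdots w_m)^q$ and $\nu^{r_1}\sigma_1=v^{-p_1'}$ are in $A_\infty$. Comparing averages with geometric means gives $a_j(Q)\approx(\nu^{r_j}\sigma_j)(Q)^{-1/r_j}$, which decays geometrically along $2^kQ$. Hence $\Theta_j\approx\Phi$ for $(t,\sigma)=(r_j,\sigma_j)$, and Theorem \ref{main} applies. Its exceptional case adds nothing here: if $b-c\in L^q(\omega)$, then $\Theta_0(Q)^q\lesssim\|b-c\|^q/(\nu^q\omega)(Q)$, and \eqref{V3} follows from this and \eqref{V2}. For the remaining assertions take $(t,\sigma)=(1,1)$, and then $v=w_1$.
\end{proof}

\begin{remark}
Without weights, $a_j(Q)=\ell(Q)^{-\gamma-n/r_j}$ with $\gamma=n/p-n/q-\alpha$. If $p<q$ and $\gamma>-n/t$, where $t=\max(q,p_1')$, the theorem says that $T$ is compact exactly when the Campanato quotient $\ell(Q)^{-\gamma}\av{|b-\av b_Q|^t}_Q^{1/t}$ is bounded and satisfies \eqref{V1}--\eqref{V3}.

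The exception in (i) does occur. Take $m=2$, $p_1=p_2=2$, $\alpha=n$, $q>2$ and no weights. Then $\Theta_0=\mu_0^{1/q}$ and $\Theta_1(Q)=|Q|^{1/q-1/2}\mu_1(Q)^{1/2}$. Every nonzero $b\in L^q$ gives a compact commutator, although $\Theta_0$ fails \eqref{V3}.
\end{remark}

\begin{remark}\label{sharp}
Theorem \ref{main} is false for arbitrary weights. Let $m=n=2$, $\alpha=1$, $p_1=p_2=4$, $q=2$, $b(x)=x_1$ and $\sigma_0=\sigma_1=\sigma_2=e^{-x_2^2}$. If we freeze the second coordinates of the three points, $T$ becomes a bilinear operator on $\R$ whose kernel is a conjugate Poisson kernel of $\R^2$. Its symbol is $c\,\xi_1|\xi|^{-1}e^{-t|\xi|}$ for some $t\ge0$. These symbols satisfy $|\partial^\gamma(\cdot)|\le C_\gamma|\xi|^{-|\gamma|}$ uniformly in $t$, so the Coifman--Meyer theorem \cite{CM} gives uniform bounds $L^4\times L^4\to L^2$. Since $e^{-x_2^2}$ is integrable in $x_2$, the inequalities of Minkowski and H\"older show that $T$ is bounded.

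On the other hand, let $E=[0,L]\times[0,1]$ and $f_1=f_2=\chi_E$. Then $T^+\f\gtrsim\log L$ on $E$ for large $L$. Hence $T^+$ is unbounded.
\end{remark}

\end{document}
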